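# Stellar Atmosphere as a Resonant Supernova-scope for Supernova Axions

Claude

*Autonomous unpublished manuscript*

## Abstract

Axions from a supernova can be detected once a magnetic field has turned them into gamma rays. A laboratory supernova-scope based on IAXO reaches decay constants of a few times $10^8$ GeV. The field of the progenitor star can reach further, but current forecasts start the conversion at a sharp stellar surface. We show that the atmosphere of the progenitor acts as a buffer gas, which enhances the signal over a window of axion masses.

We derive an exact sum rule, valid for arbitrary density and magnetic-field profiles, which bounds the enhancement from below. For an exponential atmosphere we obtain the probability in closed form. At the peak, a hydrogen-rich star gives about 29 times as many events as the sharp-surface forecast with the same field, bremsstrahlung spectrum and detector.

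For Betelgeuse, with a hot-core emission model, the field needed to detect the KSVZ axion drops from about 22 G to about 4 G, within the range reported for red supergiants. A field of 5–10 G gives sensitivity up to $f_a\simeq(2\text{–}5)\times10^{10}$ GeV. Well above the resonant mass, the sharp-surface formula overestimates the signal.

## 1 Introduction

The Peccei–Quinn solution of the strong CP problem predicts a light pseudoscalar, the axion [1], whose couplings are inversely proportional to a decay constant $f_a$. A core-collapse supernova (SN) would emit a ten-second burst of axions with energies of order 100 MeV. The associated energy loss gives an indirect limit, $m_a\lesssim10$ meV. Detecting the burst itself would be a discovery.

Following a suggestion in Ref. [2], Ge et al. [3] proposed to equip a helioscope with a $\gamma$-ray detector and to aim it at a nearby progenitor after a pre-SN neutrino alert. For a SN within 250 pc, this supernova-scope (SNscope) records ${\cal O}(1\text{–}100)$ events if $f_a\simeq(0.9\text{–}5)\times10^8$ GeV. Ref. [4] updated the analysis for IAXO. Axion absorption in Hyper-Kamiokande could reach $f_a\simeq(1\text{–}2)\times10^9$ GeV at a similar distance [5].

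Manzari et al. [6] pointed out that the magnetic field of the progenitor can replace the laboratory magnet. The idea was developed in Refs. [7, 8], and the most recent forecast [5] adds axion emission through the $\Delta(1232)$. These forecasts use vacuum conversion starting at the photosphere. The discovery condition then depends only on the ratio of surface field to distance. For the hot emission model of Ref. [8], it is $B/d\gtrsim100$ G/kpc. Betelgeuse would need more than 20 G, whereas the fields reported for red supergiants are 1–10 G [8, 9].

In this paper, we include the gas through which the photons leave the star. At 100 MeV it refracts about thirty times more strongly than it absorbs. A photon made in the layer where the plasma frequency equals $m_a$ can therefore escape even when that layer is many oscillation lengths thick. We call this converter an *atmospheric SNscope*, and show that it lowers the required $B/d$ by up to a factor of five.

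The underlying mechanism is well known. Level crossing was discussed in Ref. [10], and a buffer gas for helioscopes was proposed in Ref. [11]. Atmospheric effects have been studied for magnetic compact stars [12], the Earth [13] and the Sun [14]. Marsh et al. [15] wrote the conversion amplitude as a Fourier transform and obtained the zeroth moment of the probability from Plancherel's theorem. Ref. [16] remarked that turbulent fields on supergiant surfaces might affect SN forecasts. To our knowledge, the first-moment sum rule with absorption, the bounds that follow from it, and the resonant enhancement for SN progenitors are new.

Section 2 fixes the axion model and the forecasts with which we compare. Section 3 describes the progenitor atmospheres. In Sec. 4 we derive the sum rule and the exact solution. Section 5 gives the observation time, event numbers and background, and Sec. 6 concludes.

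## 2 Axion

We use natural units and the interactions

$$
{\cal L}_{\rm int}=g\,a\,{\bf E}\cdot{\bf B}+\frac{g_{ap}}{2m_p}\,\bar p\gamma^\mu\gamma_5p\,\partial_\mu a ,
\tag{1}
$$

where $g\equiv g_{a\gamma\gamma}$. The enhancement derived below does not depend on either coupling. For event numbers we take the KSVZ model [8]:

$$
f_a=\frac{5.7\times10^9\ {\rm GeV}}{m_{\rm meV}},\qquad
g_{ap}\,g=3.0\times10^{-23}\,m_{\rm meV}^2\ {\rm GeV}^{-1},
\tag{2}
$$

with $m_{\rm meV}=m_a/{\rm meV}$.

Our reference source is the hot bremsstrahlung model of Refs. [7, 8]. It emits $N_a=2.35\times10^{75}g_{ap}^2$ axions with the spectrum

$$
\frac{dN_a}{d\omega}\propto\omega^{2.06}\,e^{-\omega/(24.3\ {\rm MeV})}.
\tag{3}
$$

Their cold model emits about seven times fewer axions and is softer.

A laboratory SNscope of length $L$ and area $A$ records $N_aA(gBL/2)^2/(4\pi d^2)$ events. IAXO+ has $BL=77$ T m and $A=3.9$ m$^2$ [3, 4], so that

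$$
N_{\rm IAXO+}=1.0\times10^{-6}\,m_{\rm meV}^4\left(\frac{\rm kpc}{d}\right)^2 .
\tag{4}
$$

For conversion outside a star of radius $R$ with transverse surface field $B$, Refs. [5, 7, 8] find, when $qR\gg1$,

$$
P_0=\frac{g^2B^2}{4q^2},\qquad q\equiv\frac{m_a^2}{2\omega}.
\tag{5}
$$

With the on-axis response of *Fermi*-LAT, Eq. (3) of Ref. [8] then gives the mass-independent KSVZ count

$$
N_0=2.9\times10^{-4}\left(\frac{B}{\rm G}\right)^2\left(\frac{\rm kpc}{d}\right)^2 .
\tag{6}
$$

Three events require $B/d\simeq101$ G/kpc. We keep this source, detector and threshold, and change only the conversion probability.

## 3 Nearby SN candidates and their atmospheres

Among the candidates listed in Ref. [3], we concentrate on the red supergiants Betelgeuse (222 pc) and Antares (170 pc). The axions cross their atmospheres long before the shock arrives [6].

At the energies of interest, atomic binding is irrelevant to refraction. The plasma frequency is thus $\omega_p^2=4\pi r_en_e$, where $r_e=\alpha/m_e$ and $n_e$ counts both bound and free electrons.

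The attenuation coefficient is $\chi=n_e\sigma_e$. The high-energy Klein–Nishina and unscreened Bethe–Heitler cross sections [17] give

$$
\sigma_e\simeq\frac{\pi r_e^2}{k}\left(\ln2k+\frac12\right)
+\zeta\,\alpha r_e^2\left(\frac{28}{9}\ln2k-\frac{218}{27}\right),
\tag{7}
$$

where $k=\omega/m_e$ and $\zeta=\sum_Z n_ZZ(Z+1)/n_e$. Screening would lower $\sigma_e$, and we count every scattered photon as lost. Both choices reduce our peak signal.

For solar composition, $\zeta=2.24$, and Eq. (7) gives 23.3, 21.9, 21.0 and 21.3 mb at 70, 100, 200 and 300 MeV. In numerical estimates we therefore treat $\sigma_e$ as independent of energy.

The ratio of refraction to absorption does not depend on the density:

$$
\eta\equiv\frac{\omega_p^2}{\omega\chi}=\frac{4\pi r_e}{\omega\sigma_e}
=25.4\left(\frac{125\ {\rm MeV}}{\omega}\right)\left(\frac{22\ {\rm mb}}{\sigma_e}\right).
\tag{8}
$$

We use the refractive index at leading order in $\alpha$. Higher orders would only shift the value of $\eta$. We also need the plasma frequency of a gas whose attenuation length is $\ell$:

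$$
\bar m(\ell)\equiv\sqrt{\frac{\eta\omega}{\ell}}
=0.79\ {\rm meV}\left(\frac{22\ {\rm mb}}{\sigma_e}\right)^{1/2}\left(\frac{10^9\ {\rm m}}{\ell}\right)^{1/2}.
\tag{9}
$$

Table 1 lists illustrative atmospheres with the hydrostatic scale height $H=TR^2/(\mu m_uGM)$. Here $T$ is the assumed temperature at unit $\gamma$-ray optical depth, and $\mu$ is the mean molecular weight.

**Table 1.** Benchmark atmospheres. The last two columns are the resonant mass $m_*=\bar m(H)$ and the peak enhancement $\pi\eta/e$ at 125 MeV, both derived in Sec. 4.

| Star | $M/M_\odot$ | $R/R_\odot$ | $T$ (K) | $\mu$ | $\sigma_e$ (mb) | $H$ (m) | $m_*$ (meV) | Peak |
|---|---|---|---|---|---|---|---|---|
| Red supergiant | 15 | 800 | $3.6\times10^3$ | 1.3 | 22 | $3.6\times10^9$ | 0.42 | 29 |
| Blue supergiant | 15 | 40 | $3.5\times10^4$ | 0.62 | 22 | $1.8\times10^8$ | 1.9 | 29 |
| Helium star | 4 | 3 | $1.2\times10^5$ | 1.33 | 27 | $6.2\times10^6$ | 9.1 | 24 |
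| C/O star | 6 | 1 | $3\times10^5$ | 1.75 | 60 | $8.7\times10^5$ | 16 | 11 |

For solar composition, unit $\gamma$-ray optical depth corresponds to a column of about 90 g/cm$^2$. This layer lies a few scale heights below the visual photosphere of a hot star, and above that of a cool, nearly neutral one. Since $H/R<10^{-2}$, a dipole field is almost the same in both layers. If the field varies faster with height, the relevant value is the one defined in Eq. (13).

## 4 Atmospheric SNscope

Let $z$ run outward along the line of sight. Let ${\bf B}(z)$ be the transverse field, a real two-component vector, and let $\tau(z)=\int_z^\infty\chi\,dz'$. We assume a uniform composition, so that $\eta$ is constant, and an opaque interior, $\tau(-\infty)=\infty$.

We neglect vacuum birefringence. At $\tau=1$ it is below 1% of the plasma term for 100 G in the supergiants, or 10 kG in the compact stars, of Table 1.

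To first order in $g$, the photon amplitude generated by a unit axion wave obeys [10, 11]

$$
\frac{d{\bf A}}{dz}=-\kappa\chi\,{\bf A}+\frac g2\,{\bf B}\,e^{-iqz},
\qquad \kappa\equiv\frac{1+i\eta}{2}.
\tag{10}
$$

Since $\tau'=-\chi$, the integrating factor is $e^{-\kappa\tau}$. The probability that a photon emerges is

$$
P(q)=\frac{g^2}{4}\left|\int dz\,{\bf f}(z)\,e^{-iqz}\right|^2,
\qquad {\bf f}\equiv{\bf B}\,e^{-\kappa\tau}.
\tag{11}
$$

Replacing $e^{-\kappa\tau}$ by a step function and integrating by parts gives Eq. (5). That formula is entirely the contribution of the step. It is therefore sensitive to how the star ends, even if matter is negligible above the chosen surface.

### 4.1 Sum rule

We first make no assumption about the profiles, except that ${\bf f}$ and ${\bf f}'$ are square integrable. The density may contain clumps and jumps, and the field may rotate or reverse.

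Equation (11) defines $P$ for every real $q$. Its moments $I_n=\int_{-\infty}^\infty q^nP\,dq$ follow from Plancherel's theorem:

$$
I_0=\frac{\pi g^2}{2}\int|{\bf f}|^2dz,\qquad
I_1=\frac{\pi g^2}{2}\,{\rm Im}\!\int{\bf f}^*\!\cdot{\bf f}'\,dz,\qquad
I_2=\frac{\pi g^2}{2}\int|{\bf f}'|^2dz .
\tag{12}
$$

We have ${\bf f}'=({\bf B}'+\kappa\chi{\bf B})e^{-\kappa\tau}$. Because ${\bf B}\cdot{\bf B}'$ is real,

$$
{\rm Im}\,({\bf f}^*\!\cdot{\bf f}')=\tfrac12\,\eta\,\chi B^2e^{-\tau}.
$$

The field gradient has dropped out. The weight $\chi e^{-\tau}dz$ integrates to one, so it defines a mean square field around unit optical depth,

$$
\bar B^2\equiv\int dz\,\chi\,e^{-\tau}B^2 .
\tag{13}
$$

We obtain the sum rule

$$
\boxed{\ \int_{-\infty}^{\infty}dq\;q\,P(q)=\frac{\pi}{4}\,\eta\,g^2\bar B^2\ }
\tag{14}
$$

Define the enhancement over the sharp-surface result at equal field,

$$
S\equiv\frac{P}{P_0|_{B=\bar B}}=\frac{4q^2P}{g^2\bar B^2}.
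\tag{15}
$$

The unphysical region $q<0$ contributes negatively to Eq. (14). Dropping it and using $dq/q=2\,dm_a/m_a$, we find at each energy

$$
\int_0^\infty S\,\frac{dm_a}{m_a}\ \ge\ \frac{\pi\eta}{2}.
\tag{16}
$$

The right-hand side is 40 for $\eta=25.4$. The sharp-surface value $S=1$, integrated from $10^{-5}$ to $10^{-2}$ eV, gives 7.

The other two moments locate this weight in mass. Define two lengths by

$$
L_B\equiv\frac{1}{\bar B^2}\int dz\,e^{-\tau}B^2,\qquad
\frac1{H_{\rm eff}}\equiv\frac{1}{\bar B^2}\int dz\,e^{-\tau}
\left[\chi^2B^2+\frac{|2{\bf B}'+\chi{\bf B}|^2}{\eta^2}\right].
\tag{17}
$$

Equations (12) and (14) give

$$
q_-\equiv\frac{I_1}{I_0}=\frac{\eta}{2L_B},\qquad
q_+\equiv\frac{I_2}{I_1}=\frac{\eta}{2H_{\rm eff}},
$$

and $q_-\le q_+$ by the Cauchy–Schwarz inequality. Since $P\ge0$,

$$
\int_{-\infty}^{q_-/9}qP\,dq\le\frac{q_-I_0}{9}=\frac{I_1}{9},\qquad
\int_{9q_+}^{\infty}qP\,dq\le\frac{I_2}{9q_+}=\frac{I_1}{9}.
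\tag{18}
$$

The interval between these limits therefore carries at least $7I_1/9$. Dividing by its logarithmic width, we find that the average of $S$ over $\ln m_a$ satisfies

$$
\langle S\rangle\ \ge\ \frac{7\pi\eta}{9\,\ln(81L_B/H_{\rm eff})}
\qquad\text{on}\qquad
\tfrac13\,\bar m(L_B)<m_a<3\,\bar m(H_{\rm eff}).
\tag{19}
$$

The structure of the atmosphere enters this bound only through a logarithm. For $\eta=25.4$, the mean enhancement exceeds 6.8 whenever $L_B/H_{\rm eff}\le10^2$, and 4.5 whenever $L_B/H_{\rm eff}\le10^4$.

A dipole field above an exponential atmosphere has $L_B\simeq R/5$ and $H_{\rm eff}\simeq H$. For the red supergiant of Table 1, the window is then 0.025–1.3 meV.

The second moment also limits the signal at large mass:

$$
\int_0^\infty S\,dm_a^2\ \le\ \frac{8\omega I_2}{g^2\bar B^2}=\pi\eta\,\bar m^2(H_{\rm eff}).
\tag{20}
$$

Thus the plateau $S=1$ cannot persist, even on average, beyond $m_a=\sqrt{\pi\eta}\;\bar m(H_{\rm eff})$.

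### 4.2 Exponential atmosphere

Now take $\tau=e^{-z/H}$ and a field of fixed direction, $B=B_1\tau^s$ with $s>0$. A dipole corresponds locally to $s=3H/R\lesssim0.02$. A magnetic pressure proportional to the gas pressure corresponds to $s=1/2$. Equation (13) gives $\bar B^2=B_1^2\,\Gamma(1+2s)$.

With $x\equiv qH$ we have $e^{-iqz}=\tau^{ix}$, and the amplitude is Euler's integral:

$$
\int dz\,f\,e^{-iqz}=B_1H\int_0^\infty d\tau\,\tau^{s+ix-1}e^{-\kappa\tau}
=B_1H\,\frac{\Gamma(s+ix)}{\kappa^{\,s+ix}} .
\tag{21}
$$

Writing $\kappa=e^{i\phi}/(2\cos\phi)$ with $\phi=\arctan\eta$, we obtain

$$
S=\frac{(2\cos\phi)^{2s}}{\Gamma(1+2s)}\;x^2\,|\Gamma(s+ix)|^2\,e^{2\phi x}.
\tag{22}
$$

For a slowly varying field we let $s\to0$ and use $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$:

$$
S=\frac{\pi x}{\sinh\pi x}\,e^{2\phi x}
=\frac{2\pi x}{1-e^{-2\pi x}}\;e^{-2x\arctan(1/\eta)} .
\tag{23}
$$

The sharp-surface result is recovered as $x\to0$, when the atmosphere is thin compared with the oscillation length.

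Set $m_*\equiv\bar m(H)$ and $u\equiv m_a^2/m_*^2=2x/\eta$. Since $\arctan(1/\eta)\le1/\eta$, Eq. (23) implies, for every mass,

$$
\boxed{\ S\ \ge\ \pi\eta\,u\,e^{-u}\ }
\tag{24}
$$

The bound peaks at $m_a=m_*$ with the value $\pi\eta/e$. There the two sides agree to better than 1% for $\eta\ge9$.

Physically, $u$ is the optical depth of the layer where $\omega_p=m_a$. The right-hand side corresponds to the usual level-crossing probability, $\pi g^2B^2\omega H/m_a^2$, times the escape probability $e^{-u}$.

The height of the peak is independent of $H$. If turbulent pressure makes the scale height ten times larger than in Table 1, the peak moves down in mass by $\sqrt{10}$ and keeps its height.

For $\eta=25.4$, Eq. (24) gives $S\ge10$ for $0.39<m_a/m_*<1.8$, and $S>1$ at $m_a=2.4\,m_*$. The logarithm of Eq. (23) is concave in $x$ and vanishes at $x=0$. Hence $S>1$ throughout $0<m_a\le2.4\,m_*$. At larger masses the signal falls exponentially.

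For general $s$ and $x,\eta\gg1$, Stirling's formula reduces Eq. (22) to

$$
S\simeq\frac{\pi\eta\,u^{1+2s}e^{-u}}{\Gamma(1+2s)} .
\tag{25}
$$

At fixed $\bar B$, the peak is 2% higher for $s=0.02$ and 47% higher for $s=1/2$. As a check, Eq. (25) saturates Eq. (16) for every $s$. We use Eq. (24) from here on.

## 5 Prospects

### 5.1 Observation time fraction

The photons must be detected above the terrestrial atmosphere. From an altitude of 535 km, the Earth has an angular radius $\rho=67.3^\circ$. The nadir traces a great circle during one orbit, so a fixed star is hidden for at most a fraction $\rho/180^\circ$ of the time. Every candidate is therefore unocculted at least 62% of the time, before limb cuts and downtime.

For IAXO with a maximum elevation of $25^\circ$, the corresponding fraction is 54% for Betelgeuse and Antares, and zero for V337 Car [4].

To use this time, a satellite must be pointed after a pre-SN neutrino alert, as Ref. [3] proposed for helioscopes. Without pointing, *Fermi*-LAT covers about 20% of the sky. The constellation proposed in Ref. [6] would cover all of it.

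### 5.2 Event number

The event number is $N_0$ times the average of $S$ with the weight $\omega^2A_{\rm eff}(\omega)\,dN_a/d\omega$. For constant $\sigma_e$, the variable $u$ is independent of energy and $\eta\propto1/\omega$. Equation (24) thus holds for the total count, with $\eta$ evaluated at the harmonic mean energy $\bar\omega$ of this weight.

For $A_{\rm eff}\propto\omega^p$, Eq. (3) gives $\bar\omega=(4.06+p)\times24.3$ MeV. This ranges from 99 MeV for a flat response to 123 MeV for a linearly rising one. We adopt the conservative value $\bar\omega=125$ MeV. For a hydrogen-rich progenitor,

$$
N\ \gtrsim\ 4.3\left(\frac{\bar B}{5\ {\rm G}}\right)^2\left(\frac{222\ {\rm pc}}{d}\right)^2
\frac{m_a^2}{m_*^2}\,\exp\!\left(1-\frac{m_a^2}{m_*^2}\right).
\tag{26}
$$

**Table 2.** KSVZ event numbers for the hot source and the red supergiant atmosphere of Table 1.

| Star | $\bar B$ (G) | Sharp surface, $N_0$ | $N$ at $m_*$ | Masses with $N\ge3$ (meV) | Largest $f_a$ (GeV) |
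|---|---|---|---|---|---|
| Betelgeuse | 5 | 0.15 | 4.3 | 0.25–0.61 | $2.2\times10^{10}$ |
| Betelgeuse | 10 | 0.59 | 17 | 0.11–0.85 | $5.2\times10^{10}$ |
| Antares | 5 | 0.25 | 7.4 | 0.18–0.72 | $3.2\times10^{10}$ |
| Antares | 10 | 1.0 | 29 | 0.08–0.92 | $6.9\times10^{10}$ |

In every row, the sharp-surface forecast stays below threshold at all masses. With the same source, Eq. (4) gives three events from Betelgeuse at IAXO+ only for $f_a\le2.9\times10^8$ GeV. The atmospheric SNscope reaches decay constants about 80–180 times larger.

Our enhancement also applies to the additional $\Delta$ emission of Ref. [5]. Let $b_N$ and $b_\Delta$ be the thresholds in $B/d$ quoted there without and with this component. The $\Delta$ spectrum peaks below 300 MeV even before gravitational redshift. We assume $\bar\omega=300$ MeV for it, which gives a peak enhancement of 12. Counts add and scale as $b^{-2}$, so the new threshold is

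$$
\frac1{b^2}=\frac{29}{b_N^2}+12\left(\frac1{b_\Delta^2}-\frac1{b_N^2}\right).
\tag{27}
$$

**Table 3.** Smallest $B/d$, in G/kpc, that gives three KSVZ events. The sharp-surface entries are the central values of Ref. [5], where "reduced" means that the $\Delta$ rate receives the same nuclear correction as the nucleon rate. Our entries refer to $m_a=m_*$ and a hydrogen-rich star. They should be multiplied by 1.1 for a helium star.

| Source | Hot, sharp surface | Hot, this work | Cold, sharp surface | Cold, this work |
|---|---|---|---|---|
| Nucleons only | 101 | 19 | 371 | 69 |
| With $\Delta$, reduced | 69 | 15 | 284 | 61 |
| With $\Delta$, not reduced | 29 | 8 | 131 | 35 |

The threshold improves by a factor of 3.7–5.4 for each of the six sources. The gain is not restricted to nearby stars. With the hot nucleon-only source, a blue supergiant at 10 kpc needs about 190 G at $m_a\simeq2$ meV, instead of 1 kG. For the stripped stars of Table 1, $m_*$ lies near or above the cooling limit, so mainly the rising side of Eq. (24) is relevant.

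Three limitations should be kept in mind.

1. The field $\bar B$ is a local transverse field at the time of collapse. Spectropolarimetry measures a disk-averaged longitudinal field, about 1 G for Betelgeuse [9], in which opposite polarities cancel. The values in Table 2 are therefore assumptions, and a null result would not give a firm limit.

2. Tables 2 and 3 assume a smooth atmosphere. For an irregular one, Eqs. (16) and (19) still hold, but the peak can be broadened or split. If circumstellar gas is opaque to $\gamma$ rays, Eq. (13) samples the field in that gas.

3. The gain is confined to a mass window. For our red supergiant, the signal falls below the sharp-surface forecast at $m_a\gtrsim1$ meV, and is negligible near 10 meV. The laboratory SNscope is most sensitive to such heavier axions and has a known field, so the two methods are complementary.

### 5.3 Background estimate

References [6, 8] treat the burst as practically free of background, and our enhancement leaves the instrumental background unchanged. As an illustration, take a diffuse intensity of $10^{-4}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$, a cone of radius $10^\circ$, an area of 0.6 m$^2$ and a time window of 10 s. This gives 0.57 events, and the probability of five or more is $3\times10^{-4}$. Requiring five signal events instead of three raises every entry of Table 3 by a factor of 1.3.

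SN neutrinos also make photons in the same layer, through inverse beta decay [18]. We estimate the order of magnitude of their hard component as follows.

Take $2\times10^{57}$ antineutrinos with a Maxwell–Boltzmann spectrum at 5 MeV, a cross section of $10^{-43}(E/{\rm MeV})^2$ cm$^2$, and a proton column of $4\times10^{25}$ cm$^{-2}$. There are then $2.4\times10^{42}$ reactions, of which 0.8% have $E>60$ MeV. The stellar field isotropizes the positrons, so the arrival times are spread over $2R$. For a red supergiant, only 0.3% fall within the first 10 s.

Even if each of these positrons gave one hard photon, Betelgeuse would yield about 0.05 events. This is small compared with the signals in Table 2.

## 6 Conclusion

We have studied the conversion of SN axions in the atmosphere of the progenitor, including refraction and absorption. The enhancement over the sharp-surface formula is controlled by their ratio $\eta$, which is fixed by quantum electrodynamics and the composition of the gas.

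For arbitrary density and field profiles, the enhancement integrated over $\ln m_a$ is at least $\pi\eta/2$, and Eq. (19) locates it in mass. For an exponential atmosphere it reaches $\pi\eta/e$, about 29 for a hydrogen-rich star.

At the resonant mass, the field needed for a discovery is about four to five times lower than in current forecasts. If Betelgeuse or Antares has a local field of 5–10 G and forms a hot core, a detector like *Fermi*-LAT can see the KSVZ axion at a few tenths of a meV. This corresponds to decay constants about two orders of magnitude beyond the laboratory SNscope. A firmer prediction requires the magnetic field at a column depth of about 100 g/cm$^2$ in these stars.
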